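# A short proof of the Cuadra–Meir theorem on Hopf orders, via normal *p*-subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuadra and Meir proved that certain Drinfeld twists of the group algebras of $A_n$ and $S_{2m}$ have no Hopf order over a number ring. We give one short argument for both families. It uses no cocharacters, double cosets, character tables or computations with permutations. The only property of the groups it needs is that they have no nontrivial normal $2$-subgroup. The same argument covers every nontrivial twist arising from an abelian subgroup of any finite non-abelian simple group.

## 1. Statements

Let $K$ be a field of characteristic $0$, let $G$ be a finite group, and let $M\le G$ be an abelian subgroup such that $KM$ splits. For $\phi$ in the character group $\widehat M$, put $e_\phi=\frac1{|M|}\sum_{x\in M}\phi(x^{-1})x$. A normalized $2$-cocycle $\omega:\widehat M\times\widehat M\to K^\times$ gives a Drinfeld twist
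$$J=\sum_{\phi,\psi\in\widehat M}\omega(\phi,\psi)\,e_\phi\otimes e_\psi .$$
The Hopf algebra $H=(KG)_J$ is the algebra $KG$ with its usual counit $\varepsilon$ and with coproduct $\Delta_J(g)=J(g\otimes g)J^{-1}$ for $g\in G$. We write $S$ for its antipode. The commutator pairing of $\omega$ is the bicharacter
$$B(\phi,\psi)=\omega(\psi,\phi)/\omega(\phi,\psi).$$

A *Hopf order* of $H$ over a subring $R\subseteq K$ is a finitely generated projective $R$-submodule $X\subseteq H$ such that $X\otimes_RK\to H$ is bijective and
$$1\in X,\quad XX\subseteq X,\quad \Delta_J(X)\subseteq X\otimes_RX,\quad \varepsilon(X)\subseteq R,\quad S(X)\subseteq X .$$

Cuadra and Meir consider two families, in which $M=\langle t_1,\dots,t_m\rangle\cong(\mathbb Z/2)^m$:

1. $G=A_n$ with $n\ge5$, and $m=2$, $t_1=(12)(34)$, $t_2=(13)(24)$.
2. $G=S_{2m}$ with $m\ge4$ even, and $t_i=(2i-1\;\,2i)$.

In both families, with $\varphi_i(t_j)=(-1)^{\delta_{ij}}$, the cocycle is
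$$\omega\Big(\prod_i\varphi_i^{a_i},\ \prod_j\varphi_j^{c_j}\Big)=(-1)^{\sum_{i<j}a_ic_j}.$$

**Theorem 1** (Cuadra–Meir [2, Theorems 3.3 and 4.5, Corollaries 3.5 and 4.6]). *Let $(G,J)$ belong to one of these families. Let $K$ be a number field and $R$ a Dedekind domain with $\mathcal O_K\subseteq R\subset K$. If $(KG)_J$ admits a Hopf order over $R$, then $\frac12\in R$. Neither $(KG)_J$ nor $(\mathbb CG)_J$ admits a Hopf order over any number ring.*

### Previous proofs

The proof in [2] starts from the Etingof–Gelaki decomposition of the coalgebra $(KG)_J$ along double cosets of $M$, and then treats the families separately.

- For $A_n$, it reduces to $A_5$, determines an irreducible cocharacter, and computes with a $16$-element double coset and the character table of $A_5$.
- For $S_{2m}$, it reduces to $S_8$ and computes a cocharacter of a $64$-dimensional subcoalgebra, together with its coproduct. From these it constructs idempotents in the order, passes to a cohomologous twist, and untwists the order.

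Carnovale, Cuadra and Masut [3] systematized the first computation. They applied it to $\mathrm{PSL}_2(q)$, which includes $A_5$, to the Suzuki groups, and to $\mathrm{SL}_3(p)$. Other families are treated in [1] and [4]. All these arguments involve computations specific to the group. I know of no second proof for the symmetric groups.

### What is new

We prove the following general obstruction directly.

**Theorem 2.** *Let $K,G,M,\omega$ be arbitrary data as in the first paragraph of this section, and let $R$ be any subring of $K$. Let $p$ be a prime that divides the order of the bicharacter $B$ and is not invertible in $R$. If $(KG)_J$ admits a Hopf order over $R$, then $G$ has a normal $p$-subgroup $N$ with $N\cap M\ne1$.*

*Proof of Theorem 1 from Theorem 2.* In both families $B(\varphi_1,\varphi_2)=-1$, so $B$ has order $2$. (The same holds for the cohomologous cocycle used in [2, Section 3].) For $n\geq5$, every nontrivial normal subgroup of $A_n$ or $S_n$ contains $A_n$, so it is not a $2$-group. Hence a Hopf order over $R$ forces $\frac12\in R$. This holds for every subring $R$ of every field of characteristic $0$, including $\mathbb C$, and no number ring contains $\frac12$. ∎

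## 2. Proof of Theorem 2

Let $X$ be a Hopf order of $H=(KG)_J$ over $R$. The idea is to enlarge $X$ to a ring in which two distinct elements of $M$ are congruent. The characters of $G$ then cannot tell these two elements apart modulo $p$, and this produces a normal $p$-subgroup.

### Setup

Since $p$ is not invertible in $R$, there is a valuation ring $R'$ of $K$ that contains $R$ and has $p$ in its maximal ideal [6, Theorem 10.2]. (For the Dedekind domains of Theorem 1, just localize at a prime containing $p$.) Replace $R$ by $R'$ and $X$ by $X\otimes_RR'$.

Now $R$ is a local ring, integrally closed in $K$, whose finitely generated ideals are principal and whose maximal ideal $\mathfrak m$ contains $p$. The module $X$ is free, and an $R$-basis of $X$ is a $K$-basis of $H$. The dual basis is an $R$-basis of
$$D=\{\alpha\in H^*:\alpha(X)\subseteq R\}.$$
Since $\Delta_J(X)\subseteq X\otimes_RX$ and $\varepsilon(X)\subseteq R$, the module $D$ is an $R$-subalgebra of $H^*$ under the product $\alpha*\beta=(\alpha\otimes\beta)\Delta_J$.

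If an $R$-algebra is finitely generated as a module, its elements are integral over $R$. We use this together with the following fact.

> **(I)** If an element of a $K$-algebra is integral over $R$, then its trace in any finite-dimensional representation over $K$ lies in $R$.

Indeed, its eigenvalues are integral over $R$, and their sum lies in $K$.

The elements of $M$ commute with the tensor factors of $J$, so they are group-like in $H$. Therefore restriction $\alpha\mapsto\alpha|_M$ is an algebra map from $H^*$ to the algebra of functions $M\to K$ with pointwise product. By (I), applied to evaluation at points of $M$, we have $\alpha(M)\subseteq R$ for all $\alpha\in D$.

### Step 1. Enlarging $X$

Define a group homomorphism $b:\widehat M\to M$ by $\phi(b(\psi))=B(\phi,\psi)$. Consider the universal R-matrix
$$Q=J_{21}J^{-1}=\sum_{\phi,\psi}B(\phi,\psi)\,e_\phi\otimes e_\psi=\sum_\psi b(\psi)\otimes e_\psi .$$
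For $g\in G$ we have $Q\Delta_J(g)=J_{21}(g\otimes g)J^{-1}=\Delta_J^{\rm op}(g)\,Q$, so $Q\Delta_J(h)=\Delta_J^{\rm op}(h)\,Q$ for all $h\in H$.

Define $f:H^*\to KM$ by $f(\alpha)=(\mathrm{id}\otimes\alpha)(Q)$. Explicitly,
$$\alpha|_M=\sum_\psi c_\psi\,\psi\quad\Longrightarrow\quad f(\alpha)=\sum_\psi c_\psi\,b(\psi).\tag{1}$$
Since $b$ is a homomorphism, $f$ is an algebra map. Thus $Z=f(D)$ is an $R$-subalgebra of $H$, finitely generated as a module. Let $A=XZ$ be the $R$-span of all products. It is a finitely generated $R$-module containing $X$ and $Z$.

**Claim.** *$A$ is a ring.*

Let $h\in X$ and $\alpha\in D$. Write the iterated coproduct of $h$ in $H$ as $\sum h_1\otimes h_2\otimes h_3$, with all entries in $X$. The antipode axiom gives $h\otimes1=\sum(h_1\otimes h_2)(1\otimes S(h_3))$, so
$$Q\,(h\otimes1)=\sum(h_2\otimes h_1)\,Q\,(1\otimes S(h_3)).$$
Applying $\mathrm{id}\otimes\alpha$, we get
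$$f(\alpha)\,h=\sum h_2\;f\big(v\mapsto\alpha(h_1\,v\,S(h_3))\big).$$
Each functional on the right lies in $D$, because $h_1XS(h_3)\subseteq X$. Hence $ZX\subseteq XZ$, and $AA=XZXZ\subseteq XXZZ=A$.

### Step 2. Two elements of $M$ are congruent in $A$

**Claim.** *There are distinct $x,y\in M$ and a nonzero $\pi\in\mathfrak m$ such that $(x-y)/\pi\in A$.*

Suppose first that some distinct $x,y\in M$ satisfy $\alpha(x)-\alpha(y)\in\mathfrak m$ for all $\alpha\in D$. Then the coordinates of $x-y$ in a basis of $X$ generate a nonzero ideal $(\pi)\subseteq\mathfrak m$, and $(x-y)/\pi\in X\subseteq A$.

Otherwise, for all distinct $x,y\in M$ there is $\alpha_{xy}\in D$ such that $\alpha_{xy}(x)-\alpha_{xy}(y)$ is a unit of $R$. As in Lagrange interpolation, the product
$$\prod_{y\in M\setminus\{x\}}\frac{\alpha_{xy}-\alpha_{xy}(y)\,\varepsilon}{\alpha_{xy}(x)-\alpha_{xy}(y)}\ \in D,$$
taken in any order, restricts on $M$ to the indicator function of $x$. So every function $M\to R$ is the restriction of an element of $D$.

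Since $p$ divides the order of $B$, there is $\psi\in\widehat M$ of $p$-power order with $b(\psi)\ne1$. Let $\zeta$ generate $\psi(M)$, and put $\pi=\zeta-1\neq0$. We have $\pi\in\mathfrak m$, because $\zeta\in R$ has $p$-power order and $R/\mathfrak m$ has characteristic $p$. (In Theorem 1, $\pi=-2$.) The function $(\psi-1)/\pi$ takes its values in $\mathbb Z[\zeta]\subseteq R$, so it equals $\alpha|_M$ for some $\alpha\in D$. By (1),
$$(b(\psi)-1)/\pi=f(\alpha)\in Z\subseteq A .$$
The claim holds with $x=b(\psi)$ and $y=1$.

### Step 3. Functionals invariant under $M$ do not see the twist

**Claim.** *If $z\in A\cap KM$ and $\chi$ is the character of a finite-dimensional $KG$-module, then $\chi(zg)\in R$ for all $g\in G$.*

Identify $H^*$ with the space of functions on $G$. Let $C$ be the subspace of functions invariant under conjugation by $M$. Equivalently, $\beta\in C$ if $\beta(ah)=\beta(ha)$ for all $a\in KM$ and $h\in H$. Since $J\in KM\otimes KM$, for $\beta,\gamma\in C$ and $g\in G$ we have
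$$(\beta*\gamma)(g)=(\beta\otimes\gamma)\big(J(g\otimes g)J^{-1}\big)=(\beta\otimes\gamma)\big((g\otimes g)J^{-1}J\big)=\beta(g)\gamma(g).$$
The space $C$ contains $\varepsilon$ and is closed under pointwise products. So $C$ is a subalgebra of $H^*$, and evaluation at each $g\in G$ is a one-dimensional representation of $C$.

Now put $\alpha(h)=\chi(zh)$. Then $\alpha\in C$, because $z$ commutes with $M$. By Step 1, the set $zX\subseteq A$ consists of integral elements, so $\alpha\in D$ by (I). Thus $\alpha$ is an element of $C$ that is integral over $R$. A second application of (I) gives $\chi(zg)=\alpha(g)\in R$.

### Step 4. The normal subgroup

Let $P$ be a Sylow $p$-subgroup of $G$, and let $\chi$ be the permutation character of $G$ on $G/P$. Put
$$N=\{u\in G:\ \chi(ug)\equiv\chi(g)\ (\mathrm{mod}\ p)\ \text{ for all }g\in G\}.$$
This is a subgroup, and it is normal because $\chi$ is a class function. If $u\in N$, then $\chi(u)\equiv\chi(1)=[G:P]\not\equiv0\pmod p$. So $u$ fixes a coset, that is, $u$ lies in a conjugate of $P$. Hence $N$ is a $p$-group.

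Finally, apply Step 3 to the element $z=(x-y)/\pi$ of Step 2. For every $g\in G$,
$$\chi(xg)-\chi(yg)=\pi\,\chi(zg)\in\mathfrak m\cap\mathbb Z=p\mathbb Z .$$
Replacing $g$ by $y^{-1}g$ shows that $1\ne xy^{-1}\in N\cap M$. ∎

## 3. Further consequences

**Corollary 3.** *Let $G$ be a finite group with no nontrivial abelian normal subgroup, for example a non-abelian simple group. Let $M\le G$ be abelian, and let $\omega$ be a normalized complex $2$-cocycle on $\widehat M$ that is not a coboundary. Then $(\mathbb CG)_J$ has no Hopf order over any number ring.*

*Proof.* A symmetric complex $2$-cocycle on a finite abelian group is a coboundary, so $B\ne1$. Let $p$ be a prime dividing the order of $B$. It is not invertible in any number ring. By Theorem 2, a Hopf order would give a nontrivial normal $p$-subgroup of $G$. Its center would be a nontrivial abelian normal subgroup of $G$. ∎

This answers [2, Question 5.1] in the negative whenever the group $G$ is simple. In [3], this was proved for $\mathrm{PSL}_2(q)$ and the Suzuki groups. For a general finite non-abelian simple group, [3] produced one twist without Hopf orders, using the classification of finite simple groups.

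Theorem 2 also shows that the second family of Theorem 1 may be enlarged to all $m\ge3$, even or odd. This range is optimal, since for $m=2$ a Hopf order over a number ring exists [2, Proposition 4.1]. In that case $M$ does meet a normal $2$-subgroup of $S_4$, namely the Klein four-group.

## 4. Credit for the ingredients

No result of [1]–[4] is used in the proofs of Theorems 1 and 2, but several ingredients have precedents.

- Fact (I) is classical. Its use against Hopf orders is due to Cuadra and Meir [1].
- The map $f$ and the commutation rule in Step 1 are standard in Drinfeld's theory of quasitriangular Hopf algebras; see [5, 7]. Up to conventions, $A$ is the image in $H$ of the Drinfeld double of $X$.
- The character $\mathrm{Ind}_P^G1$ was used in this problem in [3]. That paper also cancels the cocycle against a character when computing with cocharacters, a precursor of the identity in Step 3.
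- The introduction of [3] suggests a link with the classical fact that, when $G$ has no nontrivial normal $p$-subgroup for any $p$, the only Hopf order of the untwisted group algebra over a number ring is the group ring. Theorem 2 confirms that normal $p$-subgroups also matter in the twisted case.

## References

[1] J. Cuadra and E. Meir, *On the existence of orders in semisimple Hopf algebras*, Trans. Amer. Math. Soc. 368 (2016), 2547–2562. arXiv:1307.3269.

[2] J. Cuadra and E. Meir, *Non-existence of Hopf orders for a twist of the alternating and symmetric groups*, J. London Math. Soc. (2) 100 (2019), 137–158. arXiv:1804.01121.

[3] G. Carnovale, J. Cuadra and E. Masut, *Non-existence of integral Hopf orders for twists of several simple groups of Lie type*, Publ. Mat. 68 (2024), 73–101. arXiv:2108.12324.

[4] J. Cuadra and E. Meir, *Existence of integral Hopf orders in twists of group algebras*, arXiv:2211.00097.

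[5] S. Majid, *Doubles of quasitriangular Hopf algebras*, Comm. Algebra 19 (1991), 3061–3073.

[6] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[7] D. E. Radford, *Minimal quasitriangular Hopf algebras*, J. Algebra 157 (1993), 285–315.
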